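\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\def\bR{\mathbf{R}}
\def\bV{\mathbf{V}}
\def\fH{\mathfrak{H}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\scrH{\mathscr{H}}
\def\om{\omega}
\def\la{\langle}
\def\ra{\rangle}
\def\dd{\,\mathrm{d}}
\def\OP{\mathrm{OP}^W_\hbar}
\newcommand{\Tr}{\operatorname{trace}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Lipschitz Observables and the Mean-Field Limit]{Lipschitz Observables and Quantum Dynamics:\\ A Short Proof of the Uniform Mean-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of a theorem of Golse and Paul: for arbitrary factorized initial data, the Hartree equation approximates the quantum $N$-particle dynamics with an $O(1/\sqrt N)$ error on Wigner transforms, uniformly in $\hbar\in(0,1]$. The proof combines Duhamel's formula, the variance of a sum of independent random variables, and a Lipschitz bound for the linear $N$-particle flow. It needs no quantum empirical measure, no Egorov theorem and no nonlinear stability estimate. It also gives more: two moments of the Fourier transform of the potential suffice in every dimension, and the constant is exponential in time instead of doubly exponential.
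\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{The Mean-Field Limit and its Dependence on the Planck Constant}

A large system of weakly coupled classical particles is described by the Vlasov equation. For Lipschitz forces, this was proved in \cite{BraunHepp,Dobrushin}. For quantum particles, the same role is played by the Hartree equation: see \cite{Spohn} for bounded potentials, and \cite{RodSchlein,Pickl} for convergence rates and singular potentials. These quantum results concern a fixed value of $\hbar$, and their constants blow up as $\hbar\to0$.

Estimates that survive in the classical limit were obtained in \cite{GMP} by optimal transport methods. For Lipschitz forces and data of semiclassical type, they lead to rates that are uniform in $\hbar$, but only logarithmic or doubly logarithmic in $N$ \cite{GPP,GLW}. Golse and Paul \cite[Theorem 1.1]{GP} proved a uniform $O(1/\sqrt N)$ rate for all factorized data, assuming that $\hat V$ has $d+6$ moments. The journal version \cite{GP19} lowers this number to $d/2+3$. Our purpose is to prove their theorem by a direct argument.

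\smallskip
We follow the notation of \cite{GP}. Let $\fH:=L^2(\bR^d)$ and $\fH_N:=\fH^{\otimes N}$. We write $\cL(\fH_N)$ for the bounded operators on $\fH_N$, with norm $\|\cdot\|$, and $\cD(\fH)$ for the nonnegative operators of trace one on $\fH$. Let $V\in C_0(\bR^d)$ be even and real-valued, with $\hat V$ integrable. Then
\begin{equation}\label{Fourier}
V(x)=\int_{\bR^d}e^{i\om\cdot x}\nu(\mathrm{d}\om)\,,\qquad\nu(\mathrm{d}\om):=(2\pi)^{-d}\hat V(\om)\dd\om\,,
\end{equation}
and the measure $\nu$ is real. Set $m_k:=\int|\om|^k|\nu|(\mathrm{d}\om)$. The $N$-particle Hamiltonian is
\[
\scrH_N:=K+\Phi\,,\qquad K:=-\tfrac12\hbar^2\sum_{j=1}^N\Delta_{x_j}\,,\qquad\Phi:=\frac1N\sum_{1\le j<k\le N}V(x_j-x_k)\,,
\]
and $U(t):=e^{it\scrH_N/\hbar}$. For $R\in\cD(\fH)$ with position density $\rho$, the mean-field potential is $V_R:=V\star\rho$.

The Wigner transform of a trace-class operator $X$ on $\fH$ acts on test functions by $\la W_\hbar[X],a\ra=\Tr(X\,\OP[a])$, where $\OP$ is the Weyl quantization (Appendix \ref{A-Quoted}). For $n\ge d+2$ and $a\in C^n_b(\bR^d\times\bR^d)$, set
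\[
\|a\|_{n,\infty}:=\max_{|\alpha|\le n}\|\partial^\alpha a\|_{L^\infty}\,,\qquad\|W_\hbar[X]\|'_{n,\infty}:=\sup_{\|a\|_{n,\infty}\le1}|\la W_\hbar[X],a\ra|\,.
\]
Finally, $\gamma_d$ is the Calder\'on--Vaillancourt constant of Theorem \ref{T-CV}.

\begin{Thm}\label{T-Main}
Let $V$ be as above, with $m_2<\infty$, and let $R^{in}\in\cD(\fH)$. Let $R(t)$ solve the Hartree equation
\begin{equation}\label{Hartree}
i\hbar\partial_tR(t)=[-\tfrac12\hbar^2\Delta+V_{R(t)},R(t)]\,,\qquad R(0)=R^{in}\,.
\end{equation}
Let $F_N(t)=U(t)^*(R^{in})^{\otimes N}U(t)$ be the solution of $i\hbar\partial_tF_N=[\scrH_N,F_N]$ with initial data $(R^{in})^{\otimes N}$, and let $F_{N:1}(t)$ be its partial trace over the last $N-1$ variables. Then, for $\hbar\in(0,1]$, $N\ge1$ and $t\ge0$,
\begin{equation}\label{Rate}
\|W_\hbar[F_{N:1}(t)]-W_\hbar[R(t)]\|'_{d+3,\infty}\le\frac{\sqrt{2d}\,\gamma_d\,m_1}{\sqrt N}\,t\,e^{(1+2m_2)t}\,.
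\end{equation}
In particular, if $0<\bV:=\int(1+|\om|)^{d+6}|\nu|(\mathrm{d}\om)<\infty$ and $\Gamma:=\|\nabla^2V\|_{L^\infty}$, then
\begin{equation}\label{RateGP}
\begin{aligned}
&\|W_\hbar[F_{N:1}(t)]-W_\hbar[R(t)]\|'_{d+5,\infty}\\
&\qquad\le\frac{\gamma_d+1}{\sqrt N}\exp\left(C_d\,te^{(d+5)\Gamma t}\,\bV\left(1+\hbar^2\tfrac{\bV}{(d+5)\Gamma}\right)\right)
\end{aligned}
\end{equation}
with $C_d\equiv C_d[\bV]:=2+\sqrt{2d}+1/\bV$.
\end{Thm}

Inequality \eqref{RateGP}, with a constant $C_d$ depending only on $d$ and $\bV$, is Theorem 1.1 of \cite{GP}. (If $\bV=0$, its left hand side vanishes.) Inequality \eqref{Rate} assumes less on $V$, controls a stronger norm and grows more slowly in time. Unlike the logarithmic rates in \cite{GPP,GLW}, it does not cover all Lipschitz forces.

\subsection{The Duality Argument in Classical Mechanics}

The following formal computation serves only as motivation. Let $f$ solve the Vlasov equation, with position density $\rho$, and let $f_N$ solve the Liouville equation with $f_N(0)=f(0)^{\otimes N}$. Let $\phi_t$ be an observable $\phi$ composed with the $N$-particle flow at time $t$. Differentiating $\int\phi_{t-s}f(s)^{\otimes N}$ in $s$ gives
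\[
\int\phi\,\big(f(t)^{\otimes N}-f_N(t)\big)=\sum_{j=1}^N\int_0^t\left(\int e_j(s)\cdot\nabla_{\xi_j}\phi_{t-s}\,f(s)^{\otimes N}\right)\dd s\,,
\]
where $e_j:=\frac1N\sum_k\nabla V(x_j-x_k)-\nabla V\star\rho(x_j)$. Under the product measure $f(s)^{\otimes N}$, each $e_j$ is of size $N^{-1/2}$. It is therefore enough to bound $\sum_j\|\nabla_{x_j,\xi_j}\phi_t\|_{L^\infty}$ independently of $N$, and this involves only the linear $N$-particle dynamics. We shall carry out these two steps for operators.

By contrast, the proof in \cite{GP} constructs a quantum empirical measure, derives a nonlinear equation for it, and recognizes Hartree solutions among the solutions of that equation. It then needs two growth estimates. One concerns test operators, and rests on an Egorov theorem. The other is a Gronwall estimate for the distance between two solutions, in a metric that depends on the final time. The first can be shortened by means of one-particle commutator bounds, as is done in \cite{GP19},\footnote{Our descriptions of the methods of \cite{GP19} and \cite{GJP} are from memory. No proof below depends on them.} but this leaves the second. In the present proof the error never appears on the right hand side of an inequality, and a single elementary growth estimate is enough.

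The ingredients have well-known ancestors. Pairing a backward $N$-particle observable with the tensorized mean-field solution is the starting point of the classical duality method of Bresch, Duerinckx and Jabin \cite{BDJ}. The law of large numbers is applied to the tensorized solution in \cite{Sznitman} and, for the Hartree equation, in \cite{GMP}. The square in \eqref{Square} below is the Fourier form of the modulated energy \cite{Serfaty}. Measuring the regularity of an operator by phase-space translations, or by their generators, is standard \cite{Werner,CH}.

Our growth estimate is of Lieb--Robinson type. Such bounds were applied to the mean-field limit at fixed $\hbar$ by Erd\H os and Schlein \cite{ES}, and proved for Weyl operators in oscillator lattices in \cite{NRSS}. Semiclassical commutator bounds are propagated by the one-particle flow, under our assumption on $V$, in \cite{BPS} and \cite[Proposition C.1]{BPSS}. Related $N$-particle bounds enter the analysis of the random batch method in \cite{GJP}. From \cite{GP} we keep the decomposition \eqref{Fourier}, and the idea that commutators with $e^{i\om\cdot x}$ compensate for the factor $1/\hbar$. Our contribution is the way these ideas are combined, which removes the need for a stability estimate.

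\subsection{Outline of the paper}

Section \ref{S-Lip} defines the Lipschitz seminorm of an observable and states the growth estimate. Section \ref{S-Cons} bounds the error made by replacing the interaction with its mean field in a product state. Theorem \ref{T-Main} is proved in section \ref{S-Proof}, and the growth estimate in section \ref{S-Growth}. We quote two classical results, the Trotter formula and the Calder\'on--Vaillancourt theorem; both are stated in Appendix \ref{A-Quoted}. Appendix \ref{A-EM}, which is not used elsewhere, contains a short derivation of the evolution equation in \cite{GP}.

\section{Lipschitz Observables in Quantum Mechanics}\label{S-Lip}

For $z=(q,p)\in\bR^d\times\bR^d$, the phase-space translation of the $j$th particle is the unitary operator
\[
(T_j(z)\Psi)(x_1,\ldots,x_N):=e^{ip\cdot x_j/\hbar}\,\Psi(x_1,\ldots,x_j-q,\ldots,x_N)\,.
\]
It acts on observables by $\tau_j^zA:=T_j(z)AT_j(z)^*$.

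\begin{Def}
For $A\in\cL(\fH_N)$, set
\[
L_j(A):=\sup_{z\ne0}\frac{\|\tau_j^zA-A\|}{|z|}\,,\qquad L(A):=\sum_{j=1}^NL_j(A)\,.
\]
We call $A$ a Lipschitz observable if $L(A)<\infty$.
\end{Def}

Since $e^{i\om\cdot x_j}=T_j(0,\hbar\om)$, a Lipschitz observable satisfies
\begin{equation}\label{Comm}
\|[e^{i\om\cdot x_j},A]\|=\|\tau_j^{(0,\hbar\om)}A-A\|\le\hbar|\om|L_j(A)\,.
\end{equation}
The factor $\hbar$ in \eqref{Comm} is what makes all the estimates below uniform.

\begin{Lem}\label{L-Growth}
For each Lipschitz observable $A$ and each $t\ge0$,
\[
L(U(t)AU(t)^*)\le e^{(1+2m_2)t}L(A)\,.
\]
\end{Lem}

The proof is given in section \ref{S-Growth}.

\section{The Interaction Term in a Product State}\label{S-Cons}

For $R\in\cD(\fH)$, the difference between the true and the mean-field potential energies is the bounded multiplication operator
\[
Q_R:=\Phi-\sum_{j=1}^NV_R(x_j)\,.
\]
Here and below, integrals of operators with respect to $\nu$ are taken in the weak sense.

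\begin{Lem}\label{L-Cons}
For each $R\in\cD(\fH)$ and each Lipschitz observable $A$,
\[
\left|\Tr\left(R^{\otimes N}[Q_R,A]\right)\right|\le\frac{\hbar\,m_1}{\sqrt N}L(A)\,.
\]
\end{Lem}

\begin{proof}
Let $\rho$ be the position density of $R$. Write $\la X\ra:=\Tr(R^{\otimes N}X)$, and set
\[
c_\om:=\int_{\bR^d}e^{i\om\cdot y}\rho(y)\dd y\,,\qquad D_\om:=\frac1N\sum_{j=1}^Ne^{i\om\cdot x_j}-c_\om\,.
\]
By \eqref{Fourier}, $V_R(x)=\int e^{i\om\cdot x}\,\overline{c_\om}\,\nu(\mathrm{d}\om)$. Since $\nu$ and $V_R$ are real, expanding the square gives
\begin{equation}\label{Square}
\begin{aligned}
\frac N2\int|D_\om|^2\nu(\mathrm{d}\om)&=\frac1{2N}\sum_{j,k=1}^NV(x_j-x_k)-\sum_{j=1}^NV_R(x_j)+\frac N2\int|c_\om|^2\nu(\mathrm{d}\om)\\
&=Q_R+\text{constant}\,.
\end{aligned}
\end{equation}
In the state $R^{\otimes N}$, the positions $x_1,\ldots,x_N$ are independent with law $\rho$. This fact and \eqref{Comm} give, respectively,
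\[
\la|D_\om|^2\ra=\frac{1-|c_\om|^2}N\le\frac1N\,,\qquad\|[D_{\pm\om},A]\|\le\frac{\hbar|\om|}NL(A)\,.
\]
Now $D_\om^*=D_{-\om}$, so that
\[
[|D_\om|^2,A]=D_\om^*[D_\om,A]+[D_{-\om},A]D_\om\,.
\]
By the Cauchy--Schwarz inequality for the state $\la\cdot\ra$, both $|\la D_\om^*Y\ra|$ and $|\la YD_\om\ra|$ are at most $\la|D_\om|^2\ra^{1/2}\|Y\|$, for every bounded $Y$. Hence
\[
\left|\la[|D_\om|^2,A]\ra\right|\le\frac{2\hbar|\om|}{N^{3/2}}L(A)\,.
\]
Multiply by $N/2$ and integrate with respect to $|\nu|$. The constant in \eqref{Square} commutes with $A$, and the lemma follows.
\end{proof}

\section{The Uniform Convergence Rate: Proof of Theorem \ref{T-Main}}\label{S-Proof}

\noindent\textit{Step 1.} Set $P(t):=R(t)^{\otimes N}$. By \eqref{Hartree} and the Leibniz rule,
\[
i\hbar\partial_tP(t)=[\scrH_N,P(t)]-[Q_{R(t)},P(t)]\,,\qquad P(0)=F_N(0)\,.
\]
Duhamel's formula therefore gives
\begin{equation}\label{Duhamel}
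F_N(t)-P(t)=\frac1{i\hbar}\int_0^tU(t-s)^*[Q_{R(s)},P(s)]U(t-s)\dd s\,.
\end{equation}

No regularity of $R^{in}$ is needed here. Indeed, \eqref{Hartree} is understood as usual in the mild sense, that is, as a differential equation in trace norm after conjugation by the free flow. Thus $e^{isK/\hbar}P(s)e^{-isK/\hbar}$ is $C^1$ in trace norm. Since $\Phi$ is bounded, $U(s)e^{-isK/\hbar}$ is strongly $C^1$, with derivative $\frac i\hbar U(s)\Phi e^{-isK/\hbar}$. Hence $U(s)P(s)U(s)^*$ is $C^1$ in trace norm, with derivative $\frac i\hbar U(s)[Q_{R(s)},P(s)]U(s)^*$. Integrating over $[0,t]$ gives \eqref{Duhamel}.

\smallskip
\noindent\textit{Step 2.} Let $A$ be a Lipschitz observable, and set $A(t):=U(t)AU(t)^*$. By \eqref{Duhamel} and the cyclicity of the trace,
\[
\Tr\big(A(F_N(t)-P(t))\big)=\frac i\hbar\int_0^t\Tr\left(R(s)^{\otimes N}[Q_{R(s)},A(t-s)]\right)\dd s\,.
\]
By Lemmas \ref{L-Cons} and \ref{L-Growth}, the integrand has modulus at most $\hbar m_1N^{-1/2}e^{(1+2m_2)t}L(A)$. Therefore
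\begin{equation}\label{RateLip}
\left|\Tr\left(A\big(F_N(t)-R(t)^{\otimes N}\big)\right)\right|\le\frac{m_1}{\sqrt N}\,t\,e^{(1+2m_2)t}L(A)\,.
\end{equation}

\smallskip
\noindent\textit{Step 3.} Take $A:=\OP[a]\otimes I^{\otimes(N-1)}$ with $\|a\|_{d+3,\infty}\le1$. Then $L_j(A)=0$ for $j\ge2$, while \eqref{Cov} shows that
\[
\tau_1^zA-A=\OP[a(\cdot-z)-a]\otimes I^{\otimes(N-1)}\,.
\]
By Theorem \ref{T-CV} and the mean value inequality,
\[
\|\tau_1^zA-A\|\le\gamma_d\|a(\cdot-z)-a\|_{d+2,\infty}\le\sqrt{2d}\,\gamma_d|z|\,.
\]
Thus $L(A)\le\sqrt{2d}\,\gamma_d$. For this choice of $A$, the left hand side of \eqref{RateLip} is $|\la W_\hbar[F_{N:1}(t)]-W_\hbar[R(t)],a\ra|$, and \eqref{Rate} is proved.

To obtain \eqref{RateGP}, observe that $\|\cdot\|'_{d+5,\infty}\le\|\cdot\|'_{d+3,\infty}$ and that $m_1,m_2\le\bV$. Since $y\le e^y$,
\[
\sqrt{2d}\,m_1t\,e^{(1+2m_2)t}\le e^{(\sqrt{2d}\,\bV+1+2\bV)t}=e^{C_dt\bV}\,.
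\]
The two remaining factors in the exponent of \eqref{RateGP} are at least $1$. \qed

\smallskip
\noindent\textbf{Remark.} Inequality \eqref{RateLip} holds for all $\hbar>0$ and for observables of any number of particles. Applying Step 3 to a symbol on $\bR^{2dn}$ shows that, for $\hbar\in(0,1]$ and $n\le N$, the $n$-particle marginal satisfies
\[
\|W_\hbar[F_{N:n}(t)]-W_\hbar[R(t)^{\otimes n}]\|'_{nd+3,\infty}\le\frac{n\sqrt{2d}\,\gamma_{nd}\,m_1}{\sqrt N}\,t\,e^{(1+2m_2)t}\,.
\]

\section{Proof of Lemma \ref{L-Growth}}\label{S-Growth}

We treat the kinetic and potential energies separately. Throughout, $t\ge0$ and $z=(q,p)$.

\smallskip
\noindent\textit{Step 1.} Let $B:=e^{itK/\hbar}Ae^{-itK/\hbar}$. In Fourier variables, one checks the Galilean invariance identity
\[
T_j(q,p)\,e^{itK/\hbar}=e^{-it|p|^2/(2\hbar)}\,e^{itK/\hbar}\,T_j(q+tp,p)\,.
\]
Hence $\|\tau_j^zB-B\|=\|\tau_j^{(q+tp,p)}A-A\|\le(1+t)|z|L_j(A)$, so that
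\begin{equation}\label{Kin}
L(e^{itK/\hbar}Ae^{-itK/\hbar})\le(1+t)L(A)\,.
\end{equation}

\smallskip
\noindent\textit{Step 2.} Now let $B:=e^{it\Phi/\hbar}Ae^{-it\Phi/\hbar}$. Translating the $j$th particle changes only the terms of $\Phi$ that contain $x_j$. Since $V$ is even,
\[
G:=\tau_j^z\Phi-\Phi=\frac1N\sum_{k\ne j}\int(e^{-i\om\cdot q}-1)\,e^{i\om\cdot x_j}e^{-i\om\cdot x_k}\,\nu(\mathrm{d}\om)\,.
\]
We use $|e^{-i\om\cdot q}-1|\le|\om||z|$, the Leibniz rule for commutators and \eqref{Comm} to get
\[
\|[G,A]\|\le\frac{\hbar m_2|z|}N\sum_{k\ne j}\big(L_j(A)+L_k(A)\big)\le\hbar m_2|z|\left(L_j(A)+\frac{L(A)}N\right).
\]
Both $\Phi$ and $G$ are multiplications by bounded real functions, so $\tau_j^ze^{it\Phi/\hbar}=e^{it\Phi/\hbar}e^{itG/\hbar}$. Therefore
\[
\begin{aligned}
\|\tau_j^zB-B\|&=\|e^{itG/\hbar}(\tau_j^zA)e^{-itG/\hbar}-A\|\\
&\le\|\tau_j^zA-A\|+\|e^{itG/\hbar}Ae^{-itG/\hbar}-A\|\le|z|L_j(A)+\frac t\hbar\|[G,A]\|\,.
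\end{aligned}
\]
Thus $L_j(B)\le L_j(A)+m_2t\,(L_j(A)+L(A)/N)$. Summing over $j$ gives
\begin{equation}\label{Pot}
L(e^{it\Phi/\hbar}Ae^{-it\Phi/\hbar})\le(1+2m_2t)L(A)\,.
\end{equation}

\smallskip
\noindent\textit{Step 3.} Set $S_n:=\big(e^{itK/(n\hbar)}e^{it\Phi/(n\hbar)}\big)^n$ and $A_n:=S_nAS_n^*$. By \eqref{Kin} and \eqref{Pot},
\[
L(A_n)\le\left(1+\frac tn\right)^n\left(1+\frac{2m_2t}n\right)^nL(A)\le e^{(1+2m_2)t}L(A)\,.
\]
By Theorem \ref{T-Trotter}, $S_n\to U(t)$ strongly. All these operators are unitary, so $A_n$ converges strongly to $A(t):=U(t)AU(t)^*$. The operator norm is lower semicontinuous under strong convergence, whence
\[
\|\tau_j^zA(t)-A(t)\|\le\liminf_{n\to\infty}\|\tau_j^zA_n-A_n\|\le|z|\liminf_{n\to\infty}L_j(A_n)\,.
\]
It follows that $L(A(t))\le\liminf_nL(A_n)$, which proves the lemma. \qed

\appendix

\section{The Trotter Formula\\ and the Calder\'on--Vaillancourt Theorem}\label{A-Quoted}

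The first statement is a special case of \cite[Theorem VIII.30]{RS}.

\begin{Thm}[Trotter]\label{T-Trotter}
Let $X$ and $Y$ be self-adjoint operators on a Hilbert space, with $Y$ bounded. Then $(e^{iX/n}e^{iY/n})^n\to e^{i(X+Y)}$ strongly as $n\to\infty$.
\end{Thm}

The Weyl operator $\OP[a]$ of a tempered distribution $a$ on $\bR^d\times\bR^d$ has the distribution kernel
\[
k(x,y)=\frac1{(2\pi\hbar)^d}\int_{\bR^d}a\left(\frac{x+y}2,\xi\right)e^{i\xi\cdot(x-y)/\hbar}\dd\xi\,.
\]
Conjugation by the one-particle translation $T(q,p)$ replaces this kernel with $e^{ip\cdot(x-y)/\hbar}k(x-q,y-q)$. In other words,
\begin{equation}\label{Cov}
T(z)\,\OP[a]\,T(z)^*=\OP[a(\cdot-z)]\,.
\end{equation}

\begin{Thm}[Calder\'on--Vaillancourt]\label{T-CV}
There exists $\gamma_d>0$, depending only on $d$, such that for all $a\in C^{d+2}_b(\bR^d\times\bR^d)$ and all $\hbar\in(0,1]$,
\[
\|\OP[a]\|\le\gamma_d\max_{|\alpha|,|\beta|\le[d/2]+1}\|\partial_x^\alpha\partial_\xi^\beta a\|_{L^\infty}\le\gamma_d\|a\|_{d+2,\infty}\,.
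\]
\end{Thm}

This is Boulkhemair's version \cite{Boulkhemair}, which is also the one quoted in \cite{GP}. The case $\hbar<1$ follows from the case $\hbar=1$ applied to $a(x,\hbar\xi)$. We use it only to express \eqref{RateLip} in terms of Wigner transforms.

\section{The Equation for the Quantum Empirical Measure}\label{A-EM}

The other principal result of \cite{GP} is a closed equation for
\[
\cM_t(B):=U(t)\Big(\frac1N\sum_{j=1}^NB_j\Big)U(t)^*\,,
\]
where $B_j$ is the operator $B\in\cL(\fH)$ acting on the $j$th variable. It can be checked directly, for any even real potential of the form \eqref{Fourier} with $\nu$ a finite measure. Let $E_\om$ be the multiplication by $e^{i\om\cdot x}$, and set
\[
I_\om(t):=\cM_t(E_\om^*)\cM_t(E_\om B)-\cM_t(BE_\om)\cM_t(E_\om^*)=U(t)I_\om(0)U(t)^*\,.
\]
Expand $I_\om(0)$ as a double sum. The diagonal terms cancel because $E_\om^*E_\om B=BE_\om E_\om^*$, and therefore
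\[
I_\om(0)=\frac1{N^2}\sum_{j\ne k}[e^{i\om\cdot(x_j-x_k)},B_j]\,,\qquad\int I_\om(0)\,\nu(\mathrm{d}\om)=[\Phi,\cM_0(B)]\,.
\]
If $[\Delta,B]$ is bounded, then $[K,\cM_0(B)]=\cM_0([-\tfrac12\hbar^2\Delta,B])$. Since $i\hbar\partial_t\cM_t(B)=-U(t)[\scrH_N,\cM_0(B)]U(t)^*$ in the strong sense, we arrive at the equation of Golse and Paul,
\[
i\hbar\partial_t\cM_t(B)=-\cM_t([-\tfrac12\hbar^2\Delta,B])-\int I_\om(t)\,\nu(\mathrm{d}\om)\,.
\]

\end{document}
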